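\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The modular $q$-deformed Witt algebra as a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thomas obtained a $q$-deformation of the Witt algebra from differential operators attached to the $q$-deformed modular group. We give a short proof of his theorem. For generic $q$, each of his operators is a combination of at most two standard generators of an ordinary Witt algebra, and all brackets follow from three bilinear expansions and a symmetry. We also determine when the deformed algebra is isomorphic to the Witt algebra and construct a non-trivial central extension.
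\end{abstract}

\maketitle

\section{Introduction and results}

The $q$-rational numbers of Morier-Genoud and Ovsienko \cite{MGO} come from an action of the modular group in which the two generators act by $T_q(x)=qx+1$ and $S_q(x)=-1/(qx)$. Thomas \cite{Thomas} introduced an infinitesimal counterpart of this action. To write down his operators, we put $\partial=\mathrm{d}/\mathrm{d}x$ and
\[
t=q-1,\qquad \Delta=q^2-q+1=q+t^2,\qquad u=qx-t,\qquad v=1+tx.
\]
The vector fields $\partial$, $x\partial$ and $x^2\partial$ are replaced by
\[
D_{-1}=v\,\partial,\qquad D_0=uv\,\partial,\qquad D_1=xu\,\partial,
\]
and the function $x$ is replaced by the \emph{$q$-rational transition map}
\[
g=\frac uv=\frac{1+(x-1)q}{1+(q-1)x}.
\]
Powers of $g$ are always taken with respect to multiplication. The other operators are
\[
D_n=g^{n-1}D_1,\qquad D_{-n}=(q/g)^{n-1}D_{-1}\qquad (n>1).
\]
Our purpose is to give a simpler proof of the following result, which is stated with all its formulas in Theorem~\ref{thm:main}.

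\begin{Theorem}[{Thomas \cite[Theorem 3.2]{Thomas}}]
The span of the operators $D_n$, $n\in\Z$, is closed under the commutator, with explicit structure constants in $\Z[q]$. At $q=1$ it is the Witt algebra.
\end{Theorem}

The proof rests on one observation (see Proposition~\ref{prop:basis}).

\begin{Proposition}
Suppose that $q\Delta\neq0$, and let $\ell_n=g^{n+1}\,\mathrm{d}/\mathrm{d}g$ be the standard generators of the Witt algebra in the coordinate $g$. Then, for $n>0$,
\[
D_0=\Delta\ell_0,\qquad D_n=\ell_n+t\ell_{n-1},\qquad D_{-n}=q^{n-1}(q\ell_{-n}-t\ell_{1-n}).
\]
\end{Proposition}

This is a triangular change of basis, so the $D_n$ span a Lie algebra. Each bracket expands into at most four Witt brackets, and the long sums in Thomas's formulas come from inverting the change of basis.

The same observation gives the next statement (see Corollaries~\ref{cor:iso} and~\ref{cor:vir}). Its second half answers a question from the introduction of \cite{Thomas}.

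\begin{Corollary}
For $q\in\C$, the Lie algebra defined by the deformed brackets is isomorphic to the Witt algebra if and only if $q(q^2-q+1)\neq0$. It has a non-trivial central extension for every $q\neq0$.
\end{Corollary}

The only earlier proof of the theorem that we know is the original one. It first establishes ten identities: three brackets of a deformed $\mathfrak{sl}_2$, three formulas for $D_i(g)$ and four for $g^{\pm1}D_i$ \cite[Theorem 2.3, Propositions 2.11 and 3.1]{Thomas}. It continues with three inductions and several direct computations, part of which must be repeated for negative indices. Our proof starts from two linear identities between $u$ and $v$, needs no inductive argument, and gives the deformed $\mathfrak{sl}_2$ as a special case.

We use no result of \cite{Thomas}, but several ingredients originate there. Thomas writes $D_{-1}$, $D_0$, $D_1$ in the coordinate $g$ in \cite[Proposition 2.9]{Thomas}, and his isomorphism with $\mathfrak{sl}_2$ in \cite[Section 2.1]{Thomas} uses multiples of $\ell_{-1}$, $\ell_0$, $\ell_1$. Our formula \eqref{eq:inverse} occurs in his proof as a formula for $g^nD_0$, and our symmetry is conjugation by $S_q$, with which he defines $D_1$. What we add is to treat the whole algebra in the basis $(\ell_n)$. The vector fields $\ell_n+t\ell_{n-1}$ are themselves familiar: they belong to the polynomial subalgebras studied by Ondrus and Wiesner \cite{OW}. For other families of vector fields deforming the Witt algebra, see Fialowski and Schlichenmaier \cite{FS}.

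\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:basis} gives the change of basis, and Section~\ref{sec:witt} completes the proof of the theorem. Section~\ref{sec:cons} contains the two applications.

\section{The transition map as a coordinate}\label{sec:basis}

Let $K=\Q(q)$ if $q$ is a formal parameter, and $K=\C$ if $q$ is a number. We work in the Lie algebra $K(x)\partial$ of rational vector fields. Since $\Delta=q+t^2$, we have
\begin{equation}\label{eq:uv}
qv-tu=\Delta,\qquad u+tv=\Delta x.
\end{equation}

\begin{Proposition}\label{prop:basis}
Suppose that $q\Delta\neq0$, and put $\ell_n=\Delta^{-1}g^nD_0$ for $n\in\Z$. Then $\ell_n=g^{n+1}\,\mathrm{d}/\mathrm{d}g$, so that
\begin{equation}\label{eq:witt}
[\ell_m,\ell_n]=(n-m)\ell_{m+n}.
\end{equation}
For $n>0$ we have
\begin{equation}\label{eq:basis}
D_0=\Delta\ell_0,\qquad D_n=\ell_n+t\ell_{n-1},\qquad D_{-n}=q^{n-1}(q\ell_{-n}-t\ell_{1-n}).
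\end{equation}
In particular, $(D_n)$ and $(\ell_n)$ are bases of the same Lie algebra over $K$.
\end{Proposition}

\begin{proof}
The first identity in \eqref{eq:uv} says that $g'=\Delta/v^2$. Hence $\ell_0(g)=g$, that is, $\ell_0=g\,\mathrm{d}/\mathrm{d}g$. This gives \eqref{eq:witt}.

By definition, $\Delta\ell_{-1}=v^2\partial$, $\Delta\ell_0=uv\,\partial$ and $\Delta\ell_1=u^2\partial$. Multiplying the two identities \eqref{eq:uv} by $\Delta^{-1}v\,\partial$ and $\Delta^{-1}u\,\partial$ respectively, we obtain
\[
q\ell_{-1}-t\ell_0=D_{-1},\qquad \ell_1+t\ell_0=D_1.
\]
Multiplying these by $(q/g)^{n-1}$ and $g^{n-1}$ respectively gives \eqref{eq:basis}.

The $\ell_n$ are linearly independent because $g$ is not constant. The system \eqref{eq:basis} is triangular with respect to the absolute value of the index, and its diagonal entries $\Delta$, $1$, $q^n$ are non-zero.
\end{proof}

For $0\leq k<n$ we have $(-t)^kD_{n-k}=(-t)^k\ell_{n-k}-(-t)^{k+1}\ell_{n-k-1}$. The sum over $k$ telescopes, and we get
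\begin{equation}\label{eq:inverse}
\Delta\ell_n=\Delta\sum_{k=0}^{n-1}(-t)^kD_{n-k}+(-t)^nD_0\qquad(n\geq0).
\end{equation}

\section{Deformed Witt algebra}\label{sec:witt}

\begin{Theorem}\label{thm:main}
Let $q$ be a formal parameter or any complex number. The operators $D_n$, $n\in\Z$, span a Lie algebra. For $n,r>0$ and $s=2n+r-1$, the brackets are
\begin{align}
[D_0,D_n]&=n\Delta D_n+\Delta\sum_{k=1}^{n-1}(-t)^kD_{n-k}+(-t)^nD_0,\label{W1}\\
[D_0,D_{-n}]&=-n\Delta D_{-n}-\Delta\sum_{k=1}^{n-1}t^kD_{-n+k}-t^nD_0,\label{W2}\\
[D_n,D_{n+r}]&=rD_{2n+r}+rtD_{2n+r-1},\label{W3}\\
[D_{-n},D_{-n-r}]&=-rD_{-2n-r}+rtD_{-2n-r+1},\label{W4}\\
[D_{-n},D_n]&=q^{n-1}\bigl(2nD_0+(2n-1)t(D_{-1}-D_1)\bigr),\label{W5}\\
[D_{n+r},D_{-n}]&=q^{n-1}\Bigl(stD_{r+1}-(\Delta+sq)D_r\notag\\*
&\hspace{5em}-\Delta\sum_{k=1}^{r-1}(-t)^kD_{r-k}-(-t)^rD_0\Bigr),\label{W6}\\
[D_n,D_{-n-r}]&=q^{n-1}\Bigl(-stD_{-r-1}-(\Delta+sq)D_{-r}\notag\\*
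&\hspace{5em}-\Delta\sum_{k=1}^{r-1}t^kD_{-r+k}-t^rD_0\Bigr).\label{W7}
\end{align}
At $q=1$ this is the Witt algebra.
\end{Theorem}

Since $\Delta+sq=q^2+(2n+r-2)q+1$, these are exactly the seven formulas of \cite[Theorem 3.2]{Thomas}. Taking $n=1$ in \eqref{W1}, \eqref{W2} and \eqref{W5} gives the deformed $\mathfrak{sl}_2$ of \cite[Theorem 2.3]{Thomas}.

\begin{proof}
Suppose first that $q$ is formal, and allow $r\geq0$. Substitute \eqref{eq:basis} and expand with \eqref{eq:witt}:
\begin{align*}
[D_0,D_n]&=\Delta\bigl(n\ell_n+(n-1)t\ell_{n-1}\bigr)\\*
&=(n-1)\Delta D_n+\Delta\ell_n,\\[1ex]
[D_n,D_{n+r}]&=r\ell_{2n+r}+2rt\ell_{2n+r-1}+rt^2\ell_{2n+r-2}\\*
&=rD_{2n+r}+rtD_{2n+r-1},\\[1ex]
q^{1-n}[D_{-n},D_{n+r}]&=(s+1)q\ell_r+sqt\ell_{r-1}-st\ell_{r+1}-(s-1)t^2\ell_r\\*
&=\Delta\ell_r+sq(\ell_r+t\ell_{r-1})-stD_{r+1}.
\end{align*}
By \eqref{eq:inverse}, the first result is \eqref{W1}. The second is \eqref{W3}. For $r>0$ the third is \eqref{W6}, by \eqref{eq:inverse} and $\ell_r+t\ell_{r-1}=D_r$. For $r=0$ it is \eqref{W5}, because $q(\ell_0+t\ell_{-1})=D_0+tD_{-1}$ by \eqref{eq:basis}.

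The other three formulas follow by symmetry. By \eqref{eq:witt}, the $K$-linear involution $\ell_m\mapsto-(-q)^m\ell_{-m}$ preserves the bracket. By \eqref{eq:basis}, it sends $D_m$ to $(-1)^{m+1}D_{-m}$ for every $m\in\Z$. Therefore
\[
[D_a,D_b]=\sum_kc_kD_{a+b-k}\quad\Longrightarrow\quad
[D_{-a},D_{-b}]=-\sum_k(-1)^kc_kD_{-a-b+k}.
\]
This rule turns \eqref{W1}, \eqref{W3} and \eqref{W6} into \eqref{W2}, \eqref{W4} and \eqref{W7}.

Finally, the seven formulas are identities between vector fields with coefficients in $\Z[q,x,u^{-1},v^{-1}]$. As $u|_{x=1}=v|_{x=0}=1$, no value of $q$ makes $u$ or $v$ the zero polynomial. We may therefore substitute any complex number for $q$. For $q=1$ we get $g=x$ and $D_n=x^{n+1}\partial$, the standard basis of the Witt algebra.
\end{proof}

\section{Isomorphism type and central extension}\label{sec:cons}

For formal $q$ the $D_n$ are linearly independent by Proposition~\ref{prop:basis}, so the structure constants in Theorem~\ref{thm:main} satisfy the Jacobi identity in $\Z[q]$. For every $q\in\C$ they thus define a complex Lie algebra $W_q$ with the symbols $D_n$ as a basis. Sending each symbol to the corresponding operator gives a non-zero homomorphism $\rho\colon W_q\to\C(x)\partial$.

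\begin{Corollary}\label{cor:iso}
The Lie algebra $W_q$ is isomorphic to the Witt algebra if and only if $q\Delta\neq0$.
\end{Corollary}

\begin{proof}
If $q\Delta\neq0$, then $\rho$ is an isomorphism onto the span of the $\ell_n$ by Proposition~\ref{prop:basis}. If $q=0$, then $\rho(D_{-2})=0$. If $\Delta=0$, then $g=-t$ by \eqref{eq:uv}, so $\rho(D_2+tD_1)=0$. In the last two cases $\ker\rho$ is a proper non-zero ideal. But the Witt algebra is simple: a non-zero ideal is stable under $\operatorname{ad}\ell_0$, so it contains some $\ell_n$, hence $\ell_0$, hence every $\ell_m$.
\end{proof}

Put $\gamma_m=(m^3-m)/6\in\Z$. We recall that the bilinear form
\[
\omega(\ell_m,\ell_n)=\gamma_m\delta_{m+n,0}
\]
is a $2$-cocycle of the Witt algebra. Up to normalization, it is the Gelfand--Fuchs cocycle defining the Virasoro algebra; see \cite{GF} and \cite[Lecture 1]{KR}.

\begin{Corollary}\label{cor:vir}
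Define an alternating form on $W_q$ by
\begin{gather*}
\omega(D_n,D_{-n})=q^{n-1}\bigl(q\gamma_n-t^2\gamma_{n-1}\bigr),\\
\omega(D_{n+1},D_{-n})=-\omega(D_n,D_{-n-1})=tq^n\gamma_n
\end{gather*}
for $n>0$, and by zero on all other unordered pairs of basis elements. Then $\omega$ is a $2$-cocycle, and it is not a coboundary if $q\neq0$. For $q=1$ the associated central extension is the Virasoro algebra.
\end{Corollary}

\begin{proof}
For formal $q$, these are the values of the Gelfand--Fuchs cocycle on the elements \eqref{eq:basis}. They lie in $\Z[q]$, so the cocycle identity remains true for every $q\in\C$.

Suppose that $q\neq0$ and $\omega(X,Y)=\lambda([X,Y])$ for a linear form $\lambda$. By \eqref{W5}, the expression $q\gamma_n-t^2\gamma_{n-1}$ is then an affine function of $n>0$. Its coefficients of $n^3$ and $n^2$ are $(q-t^2)/6$ and $t^2/2$. They cannot both vanish, since $q\neq0$. The last assertion holds because $D_n=\ell_n$ for $q=1$.
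\end{proof}

\end{document}
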